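\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\tspec}{t\text{-}\mathrm{Spec}}
\newcommand{\starspec}{{\ast}\text{-}\mathrm{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{UNIQUE REPRESENTATION WITHOUT COMAXIMALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
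\maketitle

\section*{Introduction}

In a unique factorization domain, collecting associated primes writes a
nonzero nonunit as a product $p_1^{a_1}\cdots p_n^{a_n}$, up to a unit. This
expression can be singled out in two ways among the factorizations into
elements with prime radical. It is the only one whose factors are pairwise
coprime, and it is the only shortest one. The theory of unique representation
domains generalizes the first description. We show that the second
description, although it asks for much less, leads to the same domains. In
fact it is enough that the number of shortest factorizations be bounded.

Unique representation was introduced by Zafrullah \cite{ZURD} for GCD domains.
Brewer and Heinzer \cite{BH} studied products of comaximal ideals with prime
radical in arbitrary domains, and El Baghdadi, Gabelli and Zafrullah \cite{EGZ}
united the two theories by means of star operations. Comaximal factorization
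has since been carried over to weak ideal systems by Juett \cite{J} and to
multiplicative lattices by Dumitrescu and Epure \cite{DE}. In this theory
comaximality is a hypothesis, or is supplied by a treed spectrum, and
uniqueness is a conclusion. Our results go in the opposite direction.
Factorizations not assumed to be comaximal have been studied for more special
factors, notably primary ideals by Anderson and Mahaney \cite{AM} and valuation
ideals by Chang and Reinhart \cite{CR1,CR2}. Products of elements with prime
radical also appear in \cite[Section 4]{CR1}.

We fix some terminology, referring to \cite[Sections 32 and 34]{Gi} and
\cite{Zput} for star operations. Let $R$ be a domain with quotient field $K$.
For a nonzero fractional ideal $I$, put $I^{-1}=(R:I)$ and
$I_v=(I^{-1})^{-1}$, and let $I_t$ be the union of the $J_v$ with $J\sub I$
nonzero and finitely generated. The $t$-invertible fractional $t$-ideals form a
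group $\Inv_t(R)$ under the $t$-product. If $\ast$ is a star operation of
finite type, the $\ast$-invertible $\ast$-ideals form a subgroup
$\Inv_\ast(R)$, on which the $\ast$-product and the $t$-product agree. We write
$\Min(I)$ for the set of minimal primes of an ideal $I$ and $\omega(I)$ for
their number. The domain $R$ is \emph{pre-Krull} if $\omega(xR)$ is finite for
all $x\neq0$. It has \emph{finite $t$-character} if each $x\ne0$ lies in only
finitely many $t$-maximal ideals, as is the case when $R$ is Noetherian. The
set $\starspec(R)$ of prime $\ast$-ideals is \emph{treed} if none of its
members contains two incomparable ones.

A \emph{$\ast$-packet} is a proper integral ideal in $\Inv_\ast(R)$ with prime
radical. One calls $R$ a \emph{$\ast$-URD} when each proper integral ideal in
$\Inv_\ast(R)$ has exactly one expression as a $\ast$-product of pairwise
$\ast$-comaximal $\ast$-packets. For $\ast=t$ the prefix is dropped. The main
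theorem of \cite{EGZ}, Theorem 2.11 there, says that for $\ast$ of finite type
\begin{equation}\label{EGZ}
R\text{ is a $\ast$-URD}\iff R\text{ is pre-Krull and }\starspec(R)\text{ is treed},
\end{equation}
and that this holds as soon as each nonzero proper principal ideal is a
$\ast$-product of \emph{pairwise $\ast$-comaximal} $\ast$-packets.

To treat factorizations of elements and of ideals together, we fix a subgroup
$\G$ of $\Inv_t(R)$ containing the nonzero principal fractional ideals. A
\emph{$\G$-packet} is a packet that belongs to $\G$. A \emph{representation} of
an ideal $I\subsetneq R$ is an expression of $I$ as a $t$-product of
$\G$-packets, with no condition relating the factors. We let $\rho(I)$ be the
number, up to order, of representations of $I$ with the least possible number
of factors. We call $R$ a \emph{$\G$-representation domain} ($\G$-RD) if
$\rho(xR)\geq1$ for every nonzero nonunit $x$.

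In Section 1 we show that if $\rho(xR)=1$ for all nonzero nonunits $x$, then
$R$ is a URD and $\G=\Inv_t(R)$. Thus uniqueness forces $t$-comaximality.

Section 2 contains the main result, Theorem \ref{main}: the same conclusion
holds for every $\G$-RD in which $\rho(xR)$ is bounded. For domains of finite
$t$-character we find the exact threshold. Such a $\G$-RD is a URD provided
that $\rho(I)<3^{\omega(I)-1}$ whenever $\omega(I)\geq2$.

In Section 3 we show that this threshold is attained, and that the results fail
for star operations not of finite type. We also determine when $D+XD_S[X]$ is a
URD, a question answered only in part in \cite[Section 3]{EGZ}.

\section{From uniqueness to comaximality}

In this section and the next, $R$ is not a field, and \emph{products and powers
of members of $\Inv_t(R)$ are $t$-products}. Our first goal is the following.

\begin{thm}\label{unique}
If $\rho(xR)=1$ for every nonzero nonunit $x\in R$, then $R$ is a URD and
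$\G=\Inv_t(R)$.
\end{thm}

We shall use five observations. The first is standard \cite{Zput}, and the
device in the third is that of \cite[Theorem 1]{BH}.

\begin{enumerate}
\item[(I)] Each $A\in\Inv_t(R)$ is the $t$-closure of a finitely generated
fractional ideal. For a $t$-prime $M$, the map $A\mapsto AR_M$ is a
homomorphism to the group of principal fractional ideals of $R_M$. Minimal
primes of $t$-ideals are $t$-primes, and $R$ is the intersection of its
localizations at the $t$-maximal ideals.

\item[(II)] For integral $A,B\in\Inv_t(R)$ we have
$\rad(AB)=\rad(A)\cap\rad(B)$. So two packets with comparable radicals can be
merged into one, and every minimal prime of a product of packets is the radical
of a factor. Hence a representation of $I$ is shortest exactly when the
radicals of its factors are pairwise incomparable, and they are then the
members of $\Min(I)$. In particular a $\G$-RD is pre-Krull.

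\item[(III)] If $P_1,\dots,P_n$ are pairwise incomparable nonzero primes, there
are $x\neq0$ and distinct $P_i'\in\Min(xR)$ with $P_i'\sub P_i$. Indeed, take
$x=a_1\cdots a_n$ with $0\ne a_i\in P_i\sm\bigcup_{j\neq i}P_j$. Hence
$\tspec(R)$ is treed if and only if the primes inside each $t$-prime form a
chain.

\item[(IV)] Let $U\in\Inv_t(R)$ have finite order $e$, and let $M$ be a prime.
If $U$ contains a unit of $R_M$, then $UR_M=R_M$. Indeed, $U$ contains some
$s\in R\sm M$, and $s^{e-1}U\sub U^e=R$.

\item[(V)] In a URD, each proper integral ideal in $\Inv_t(R)$ has exactly one
shortest expression as a product of packets, namely the $t$-comaximal one. This
follows from \eqref{EGZ} and (II).
\end{enumerate}

Let $R$ be a $\G$-RD and let $\Lambda$ be the set of radicals of $\G$-packets.
It consists of $t$-primes and includes all minimal primes of nonzero principal
ideals. For $P\in\Lambda$, consider the group
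\[
\G_P=\{C\in\G : CR_M=R_M\text{ for every $t$-prime }M\nsupseteq P\}.
\]
It contains every $\G$-packet whose radical contains $P$, and $\G_Q\sub\G_P$
when $P\sub Q$. Two further groups measure the failure of uniqueness. For a
finite nonempty antichain $\PP\sub\Lambda$ and for $P\in\Lambda$, set
\begin{align*}
\K(\PP)&=\Big\{(C_Q)_{Q\in\PP} : C_Q\in\G_Q,\ \prod_{Q\in\PP}C_Q=R\Big\},\\
H_P&=\G_P\cap\big\langle\, \G_Q : Q\in\Lambda\text{ is incomparable with }P\,\big\rangle .
\end{align*}
Cardinalities are taken in $\mathbb N\cup\{\infty\}$.

\begin{lemma}\label{absorb}
Let $A$ be a $\G$-packet with radical $P$ and let $C\in\G_P$. Then $A^mC$ is a
$\G$-packet with radical $P$ for all large $m$.
\end{lemma}

\begin{proof}
The $t$-ideal $I=R\cap C\cap C^{-1}$ satisfies $IR_M=R_M$ for every $t$-prime
$M\nsupseteq P$. By (I), $P\sub\rad(I)$ and $A^k\sub I$ for some $k$. Hence
$A^{m+k}\sub A^mC\sub A^{m-k}$ for $m>k$.
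\end{proof}

\begin{lemma}\label{count}
Let $R$ be a $\G$-RD.
\begin{itemize}
\item[(1)] If $\rho(I)\geq1$, then $\sup_m\rho(I^m)=|\K(\Min(I))|$.
\item[(2)] If $\sup_m\rho(x^mR)<\infty$ for each nonzero nonunit $x$, then
every $\K(\PP)$ is finite and every $H_P$ is a torsion group.
\item[(3)] If $\rho(xR)\leq N$ for all nonzero nonunits $x$, then every
$\K(\PP)$ and every $H_P$ has at most $N$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
(1). Fix a shortest representation $I=\prod A_P$, indexed by $\Min(I)$. Sending
a shortest representation $I^m=\prod B_P$ to $(B_PA_P^{-m})_P$ defines an
injection into $\K(\Min(I))$. By Lemma \ref{absorb}, any given finite subset of
$\K(\Min(I))$ lies in the image when $m$ is large.

(2) and (3). Given $\PP=\{P_1,\dots,P_n\}$, choose $x$ and $P_i'$ as in (III).
Since $\G_{P_i}\sub\G_{P_i'}$, the group $\K(\PP)$ embeds in $\K(\Min(xR))$. So
the assertions on $\K(\PP)$ follow from (1).

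A finite subset of $H_P$ lies in some $\G_{Q_1}\cdots\G_{Q_r}$ with each $Q_i$
incomparable with $P$. Keeping only the minimal $Q_i$, we may assume that
$\PP=\{P,Q_1,\dots,Q_r\}$ is an antichain. The subset then lies in the image of
the projection $\K(\PP)\to\G_P$. This gives the assertions on $H_P$.
\end{proof}

Call an ideal of $R$ \emph{thin} if it is finitely generated and is contained
in no member of $\Lambda$. A product of thin ideals is thin, so
\[
T=\bigcup\{F^{-1}: F\text{ is thin}\}
\]
is an overring of $R$. By (I), for $P_1,\dots,P_n\in\Lambda$ we can choose a
finitely generated ideal $F(P_1,\dots,P_n)$ lying in exactly those $t$-primes
that contain $P_1+\dots+P_n$.

\begin{lemma}\label{torsion}
Let $R$ be a $\G$-RD in which every $H_P$ is a torsion group.
\begin{itemize}
\item[(1)] No member of $\Lambda$ contains two incomparable primes. Thus
$F(P,Q)$ is thin for incomparable $P,Q\in\Lambda$.
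\item[(2)] If $T=R$, then $R$ is a URD.
\item[(3)] Each member of the group generated by the $H_P$ is contained in $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(1). Otherwise, by (III), the radical of some $\G$-packet $C$ contains
incomparable $P,Q\in\Lambda$. Then $C\in\G_P\cap\G_Q\sub H_P$. But $C$ has
infinite order, being a proper integral ideal.

(2). If $R$ is not a URD, then by \eqref{EGZ} and (III) some $t$-prime contains
incomparable $P,Q\in\Lambda$. The thin ideal $F=F(P,Q)$ then has
$F_v=F_t\neq R$, so $F^{-1}\neq R$.

(3). Let $U\in H_P$ and write $U=C_1\cdots C_r$, with $C_i\in\G_{Q_i}$ and
$Q_i$ incomparable with $P$. Choose $\G$-packets $A$ and $B_i$ with radicals
$P$ and $Q_i$. By Lemma \ref{absorb}, the ideal
$J=(A^m+B_1^m\cdots B_r^m)_t$ satisfies $JU\sub R$ for large $m$. Write $J=F_t$
with $F$ finitely generated. Then $F$ is thin by (1), and $U\sub F^{-1}$.
Finally, $U\sub F^{-1}$ and $U'\sub F'^{-1}$ imply $UU'\sub(FF')^{-1}$.
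\end{proof}

For each thin ideal $F$ we fix nonzero generators $f_1,\dots,f_k$, and let
$H_F$ be the group generated by the $H_P$ with $P$ in the finite set
$\Sigma=\bigcup_j\Min(f_jR)$. The next lemma is the central step.

\begin{lemma}\label{key}
Let $R$ be a $\G$-RD, $F$ a thin ideal and $u\in F^{-1}$. Let $L$ be an ideal
of $R$ contained in no member of $\Lambda$. Then there are $c\in L$ and
$U\in H_F$ such that $u+c\in U$.
\end{lemma}

\begin{proof}
We may assume $F\neq R$, so that $\Sigma\ne\emptyset$. For $P\in\Sigma$ we have
$u\in R_P$, because $F\nsubseteq P$. By prime avoidance there is $c\in L$ such
that, for each maximal member $P$ of $\Sigma$, we have $c\in P$ if and only if
$u$ is a unit of $R_P$. Replacing $u$ by $u+c$, we may assume that $u$ is a
unit of $R_P$ for all $P\in\Sigma$. We show that $uR$ then belongs to
\[
\mathcal E=\{C\in\G: C\sub U\text{ for some }U\in H_F\}.
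\]
This set is closed under products, and it contains $H_F$ and all integral
members of $\G$.

Put $g_j=uf_j\in R$. For $P\in\Sigma$, the ideals $f_jR$ and $g_jR$ have the
same minimal primes inside $P$. Fix a shortest representation of each $f_jR$
and each $g_jR$, using the empty product for a unit. If $z$ is one of these
elements and $P\in\Sigma\cup\{(0)\}$, let $z[P]$ be the product of those
factors of $zR$ whose radical contains $P$. Set
\[
U_{P,j}=g_j[P]\,f_j[P]^{-1}.
\]
Say that $j$ is \emph{admissible} for $P$ if no minimal prime of $f_jR$ is
properly contained in $P$. If $i$ and $j$ are both admissible for $P$, then
\begin{equation}\label{change}
U_{P,i}U_{P,j}^{-1}\in H_F .
\end{equation}
For $P=(0)$ this holds because $U_{P,i}=U_{P,j}=uR$. For $P\in\Sigma$, the
radical of each factor of $f_jR$ or $g_jR$ either contains $P$ or is
incomparable with $P$. So $U_{P,j}\in\G_P$, while $u^{-1}U_{P,j}$ lies in the
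group generated by the $\G_Q$ with $Q$ incomparable with $P$. The same is true
for $i$, and therefore $U_{P,i}U_{P,j}^{-1}\in H_P$.

We prove, by descending induction on $P$ in the finite poset
$\Sigma\cup\{(0)\}$, that $U_{P,j}\in\mathcal E$ for all $j$ admissible for
$P$. Since $F$ is thin, some $f_j$ is not in $P$. This $j$ is admissible, and
by \eqref{change} it is the only index we need to consider. The radicals
$Q_1,\dots,Q_r$ of the factors of $f_j[P]$, where $r\geq0$, are distinct
members of $\Sigma$ properly containing $P$. Each $Q_l$ is minimal over $f_jR$,
hence also over $g_jR$. So $j$ is admissible for $Q_l$, and $f_j[Q_l]$ and
$g_j[Q_l]$ are the single factors with radical $Q_l$. It follows that
\[
U_{P,j}=U_{Q_1,j}\cdots U_{Q_r,j}\,E,
\]
where the integral ideal $E\in\G$ is the product of the remaining factors of
$g_j[P]$. By induction $U_{P,j}\in\mathcal E$. The case $P=(0)$ gives
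$uR\in\mathcal E$.
\end{proof}

\begin{lemma}\label{group}
If a URD $R$ is a $\G$-RD, then $\G=\Inv_t(R)$.
\end{lemma}

\begin{proof}
For integral $B\in\Inv_t(R)$ and a prime $P$, take the factorization of $B$ in
(V), and let $B[P]$ be the product of the factors whose radical contains $P$.
If $B$ is principal, this factorization is a representation by $\G$-packets, by
uniqueness, so $B[P]\in\G$.

Let $I\in\Inv_t(R)$. Write $I^{-1}=(y_1,\dots,y_m)_t$ with $y_j\ne0$, and put
$I_j=y_jI\sub R$. Then $(I_1+\dots+I_m)_t=R$. We show, by descending induction
on $P$ in the finite set $\bigcup_j\Min(I_j)$, that $I_j[P]\in\G$ whenever
$P\in\Min(I_j)$.

Choose $k$ and $x\in I$ with $a=xy_k\notin P$, and put $b=xy_j\in R$. Then
$aI_j=bI_k$, and $P$ is a minimal prime of this ideal. On each side, merge all
the factors whose radical contains $P$, and merge the other factors among
themselves as in (II). Both results are shortest, so (V) gives
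\[
(aR)[P]\;I_j[P]=(bR)[P]\;I_k[P].
\]
As $I_k\nsubseteq P$, the ideal $I_k[P]$ is a product of ideals $I_k[Q]$ with
$Q\in\Min(I_k)$ and $Q\supsetneq P$. These lie in $\G$ by induction, so
$I_j[P]\in\G$. We conclude that $I_1\in\G$, and hence $I\in\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Lemma \ref{count}(3) every $H_P$ is trivial. Lemma \ref{key}, with $L=R$,
gives $T=R$. Now apply Lemmas \ref{torsion}(2) and \ref{group}.
\end{proof}

\section{Counting representations}

We now allow several shortest representations. We shall prove the following two
theorems.

\begin{thm}\label{main}
Let $R$ be a domain and let $\G$ be a subgroup of $\Inv_t(R)$ containing the
nonzero principal fractional ideals. The following are equivalent:
\begin{itemize}
\item[(i)] there is an integer $N$ such that $1\leq\rho(xR)\leq N$ for every
nonzero nonunit $x$;
\item[(ii)] $\rho(xR)=1$ for every nonzero nonunit $x$;
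\item[(iii)] every proper integral ideal in $\G$ has exactly one shortest
representation, and its factors are pairwise $t$-comaximal;
\item[(iv)] $R$ is a URD and $\G=\Inv_t(R)$;
\item[(v)] $R$ is pre-Krull, $\tspec(R)$ is treed and $\G=\Inv_t(R)$.
\end{itemize}
\end{thm}

\begin{thm}\label{gap}
Let $R$ be a $\G$-RD such that $\sup_m\rho(x^mR)<\infty$ for each nonzero
nonunit $x$.
\begin{itemize}
\item[(1)] If $R$ contains $\mathbb Q$, then $R$ is a URD.
\item[(2)] Suppose that $R$ has finite $t$-character and is not a URD. Then
there is a $t$-maximal ideal $M$ such that $q=|R/M|$ is finite and, for every
$n\geq2$, some $I\in\G$ satisfies
\[
\omega(I)=n\quad\text{and}\quad\rho(I)\geq(q+1)^{n-1}.
\]
\end{itemize}
\end{thm}

The idea is to concentrate a failure of uniqueness near one maximal ideal, and
then to distribute it among many packets contained in that ideal.

Call a $t$-prime $M$ of a $\G$-RD \emph{singular} if $T\nsubseteq R_M$. For a
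thin ideal $F$ with chosen generators $f_1,\dots,f_k$, let $Z_F$ be the set of
singular primes containing $f_1\cdots f_k$.

\begin{lemma}\label{singular}
Let $R$ be a $\G$-RD in which every $H_P$ is a torsion group.
\begin{itemize}
\item[(1)] $T$ is integral over $R$. If $R$ is not a URD, it has a singular prime.
\item[(2)] If $F$ is thin and $U\in H_F$, then $UR_M=R_M$ for every $t$-prime
$M\notin Z_F$.
\item[(3)] A singular prime lies in no member of $\Lambda$, and the members of
$\Lambda$ inside it include antichains of every finite size.
\item[(4)] Let $M$ be a prime, $u\in K\sm R_M$, and $r,r'\in R$ with
$r-r'\notin M$. If $U,U'\in H_F$ contain $u+r$ and $u+r'$ respectively, then
$R$, $U$ and $U'$ are distinct.
\end{itemize}
\end{lemma}

\begin{proof}
(1). If $u+c\in U$ with $c\in R$ and $U^e=R$, then $(u+c)^e\in R$. So
integrality follows from Lemma \ref{key}. The second claim follows from Lemma
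\ref{torsion}(2) and (I).

(2). If $f_1\cdots f_k\notin M$, then $M$ contains no $P\in\Sigma$, and we use
$H_P\sub\G_P$. If $M$ is not singular, then $U$ and $U^{-1}$ lie in $R_M$ by
Lemma \ref{torsion}(3).

(3). A singular prime $M$ contains a thin ideal $F$, which gives the first
claim. Let $\Lambda_M$ be the set of members of $\Lambda$ inside $M$. Their
union is $M$. Suppose that $\Lambda_M$ has a finite antichain $P_1,\dots,P_n$
of greatest size. The members of $\Lambda_M$ containing $P_i$ form a chain:
otherwise, by Lemma \ref{torsion}(1), replacing $P_i$ by two incomparable ones
would give a larger antichain. The union $Q_i$ of this chain is prime. Each
member of $\Lambda_M$ is comparable with some $P_i$, so
$F\sub Q_1\cup\dots\cup Q_n$, and $F\sub Q_i$ for some $i$. Being finitely
generated, $F$ then lies in a member of $\Lambda$, a contradiction.

(4). Neither $U$ nor $U'$ lies in $R_M$. If $U=U'$, then $r-r'\in U$, which
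contradicts (IV).
\end{proof}

\begin{lemma}\label{residue}
Let $R$ be a $\G$-RD satisfying one of the following conditions:
\begin{itemize}
\item[(a)] every $H_P$ is finite;
\item[(b)] $R$ has finite $t$-character, and $\sup_m\rho(x^mR)<\infty$ for each
nonzero nonunit $x$.
\end{itemize}
Then $R/M$ is a finite field for every singular prime $M$.
\end{lemma}

\begin{proof}
In both cases the $H_P$ are torsion groups, using Lemma \ref{count}(2) for (b).
Choose $u\in T\sm R_M$.

Assume (a), and let $u\in F^{-1}$ with $F$ thin. Apply Lemma \ref{key} to $u+r$
with $L=M$, for each $r\in R$. By Lemma \ref{singular}(4), different classes of
$r$ modulo $M$ give different members of the finite group $H_F$. So the domain
$R/M$ is finite.

Assume (b). A minimal prime of the $t$-ideal $(R:_Ru)$ is singular, and a prime
with finite residue ring is maximal. So we may assume that $M$ is minimal over
$(R:_Ru)$. Choose incomparable $P,Q\in\Lambda$ inside $M$. There are
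$s\in R\sm M$ and a power $F$ of $F(P,Q)$ with $sF\sub(R:_Ru)$. The ideal $F$
is thin, and after replacing $u$ by $su$ we have $u\in F^{-1}\sm R_M$.

Suppose that $R/M$ is infinite. Let $M_1,\dots,M_l$ be the $t$-maximal ideals
in $Z_F$, and let $N_i$ be a prime of $T$ lying over $M_i$. Choose $r_0\in R$
lying in exactly those $M_i$ for which $u\notin N_i$. Then $u+r_0\notin N_i$
for all $i$. Let $\fb$ be the intersection of the $M_i$ different from $M$,
with $\fb=R$ if there are none. Since $\fb\nsubseteq M$, the set $r_0+\fb$
meets infinitely many classes modulo $M$. For $r\in r_0+\fb$ outside at most
one such class, $u+r$ lies in no $N_i$.

For each of these $r$, Lemma \ref{key} with $L=M\cap\fb$, which is allowed by
Lemma \ref{singular}(3), gives
\[
z=u+r+c\in U_r,\qquad c\in L,\quad U_r\in H_F.
\]
The element $z$ lies in no $N_i$. If $U_r^e=R$, then $z^e$ is therefore an
element of $R$ lying in no $M_i$.

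Let $M'$ be a $t$-prime not containing $F$. We claim that $U_rR_{M'}=R_{M'}$.
By Lemma \ref{singular}(2) we may assume $M'\in Z_F$, so that $M'\sub M_i$ for
some $i$. Then $z\in F^{-1}\sub R_{M'}$ and $z^e\notin M'$, and the claim
follows from (IV). Hence $U_r\in\G_P\cap\G_Q$. This group is isomorphic to
$\K(\{P,Q\})$, so it is finite by Lemma \ref{count}(2). But there are
infinitely many distinct $U_r$ by Lemma \ref{singular}(4), a contradiction.
\end{proof}

\begin{prop}\label{many}
Let $R$ be a $\G$-RD satisfying (a) or (b) of Lemma \ref{residue}. Let $M$ be a
singular prime and $q=|R/M|$. Then for each $n\geq2$ there is an antichain
$\PP\sub\Lambda$ with $n$ elements such that $|\K(\PP)|\geq(q+1)^{n-1}$.
\end{prop}

\begin{proof}
Choose a thin ideal $F$ and $u\in F^{-1}\sm R_M$. In case (a) the group $H_F$
is finite. In case (b) the set $Z_F$ is finite, because singular primes are
maximal by Lemma \ref{residue}. In the respective cases, put
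\[
\fa=(R:_Ru)\cap\bigcap_{U\in H_F}U
\qquad\text{or}\qquad
\fa=(R:_Ru)\cap\bigcap_{Q\in Z_F}Q .
\]
By (IV) in the first case and Lemma \ref{singular}(2) in the second,
\begin{equation}\label{off}
UR_{M'}=R_{M'}\quad\text{for all $U\in H_F$ and all $t$-primes }M'\nsupseteq\fa.
\end{equation}
Localization commutes with finite intersections, so $\fa R_{M'}=R_{M'}$ for
each nonsingular $t$-prime $M'$. Thus all minimal primes of the $t$-ideal $\fa$
are singular, hence maximal. In particular $\fa$ lies in no member of
$\Lambda$, and $M$ is minimal over $\fa$.

By Lemma \ref{singular}(3), choose an antichain $\PP=\{P_1,\dots,P_n\}$ of
members of $\Lambda$ inside $M$, and put $B=F(P_1,\dots,P_n)\sub M$. There are
$s\in R\sm M$ and $m\ge1$ with $sB^m\sub\fa$. Let $r$ run through $q$
representatives of the classes modulo $M$. Lemma \ref{key} gives $c_r\in\fa$
and $U_r\in H_F$ such that
\[
z_r=1+s^2u+rs+c_r\in U_r .
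\]
By Lemma \ref{singular}(4), applied to $s^2u$, the $U_r$ together with $R$ are
$q+1$ distinct ideals.

We claim that they all lie in $C=\G_{P_1}\cap\dots\cap\G_{P_n}$. Let $M'$ be a
$t$-prime that fails to contain some $P_i$, so that $B\nsubseteq M'$. If
$\fa\nsubseteq M'$, then $U_rR_{M'}=R_{M'}$ by \eqref{off}. If $\fa\sub M'$, we
use $s\in\fa R_{M'}$. It gives $su\in R_{M'}$ and $z_r\in1+M'R_{M'}$, so
$U_rR_{M'}=R_{M'}$ by (IV). This proves the claim.

Finally, $\K(\PP)$ contains all $n$-tuples of elements of $C$ with product $R$,
and there are $|C|^{n-1}\geq(q+1)^{n-1}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). By Lemma \ref{count}(3), all $H_P$ and all $\K(\PP)$ have at most
$N$ elements. By Proposition \ref{many} there is no singular prime. So $R$ is a
URD by Lemma \ref{singular}(1), and Lemma \ref{group} gives (iv). The
equivalence of (iv) and (v) is \eqref{EGZ}, and (iv) implies (iii) by (V). The
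implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Suppose that $R$ is not a URD. By Lemmas \ref{count}(2) and \ref{singular}(1),
the $H_P$ are torsion groups and there is a singular prime $M$.

(2). By Lemma \ref{residue}, $R/M$ is a finite field. Take $\PP$ as in
Proposition \ref{many}, and choose a $\G$-packet $A_P$ with radical $P$ for
each $P\in\PP$. By Lemma \ref{count}(1), a suitable power $I$ of $\prod A_P$
has the required properties.

(1). Assume $\mathbb Q\sub R$. Choose $u\in T\sm R_M$, and put $R'=R_M[u]$ and
$\kappa=R_M/MR_M$. As $R'$ is a finite $R_M$-module different from $R_M$,
Nakayama's lemma shows that the image $\bar u$ of $u$ in $R'/MR'$ has a minimal
polynomial $h\in\kappa[X]$ of degree at least $2$.

Let $r$ be an integer with $h(-r)\neq0$, so that $\bar u+r$ is a unit. Lemma
\ref{key}, applied to $u+r$ with $L=M$, gives $e\geq1$ and
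$a\in\kappa\sm\{0\}$ with $(\bar u+r)^e=a$. Thus $h$ divides the separable
polynomial $(X+r)^e-a$. Hence $h$ has two distinct roots $\alpha,\beta$, and
$(\alpha+r)/(\beta+r)$ is a root of unity for every such $r$. These quotients
are pairwise distinct. This is impossible, since the finitely generated field
$\mathbb Q(\alpha,\beta)$ contains only finitely many roots of unity.
\end{proof}

\begin{cor}\label{three}
A $\G$-RD of finite $t$-character is a URD if and only if
$\rho(I)<3^{\omega(I)-1}$ for every product $I$ of $\G$-packets with
$\omega(I)\geq2$.
\end{cor}

\begin{proof}
In a URD, $\rho(I)=1$ by (V). Conversely, $\omega(x^mR)=\omega(xR)$, and
$\rho(x^mR)=1$ when this number is $1$. So the inequality implies the
hypothesis of Theorem \ref{gap}, and it excludes the conclusion of part (2),
since $q\geq2$.
\end{proof}

Taking for $\G$ the group of principal ideals, we get a statement about
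elements. Recall that the $t$-class group is the quotient of $\Inv_t(R)$ by
this group. For products of primary elements, the vanishing of the Picard group
goes back to \cite{AM}.

\begin{cor}
Suppose that every nonzero nonunit of $R$ is a product of elements with prime
radical. If the number of shortest such factorizations, up to order and
associates, is bounded, then it is always $1$, and $R$ is a URD with trivial
$t$-class group.
\end{cor}

Taking $\G=\Inv_\ast(R)$, we see how the $\ast$-URD's fit in.

\begin{cor}\label{star}
For a star operation $\ast$ of finite type on $R$, the following are equivalent:
\begin{itemize}
\item[(i)] the nonzero proper principal ideals are $\ast$-products of
$\ast$-packets, with a common bound on the number of shortest such products;
\item[(ii)] $R$ is a URD and every $t$-invertible $t$-ideal is $\ast$-invertible.
\end{itemize}
Such a domain is a $\ast$-URD if and only if every $\ast$-maximal ideal is a
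$t$-ideal.
\end{cor}

\begin{proof}
The equivalence is a case of Theorem \ref{main}. By \eqref{EGZ}, such a domain
is a $\ast$-URD exactly when $\starspec(R)$ is treed. If the $\ast$-maximal
ideals are $t$-ideals, this holds by (III). Conversely, if $\starspec(R)$ is
treed, each $\ast$-maximal ideal is the union of the chain of $t$-primes inside
it, and so is a $t$-ideal.
\end{proof}

\begin{rem}
(1). Unlike the results of \cite{DE,J}, Theorem \ref{main} is not purely
multiplicative. In the monoid
$\{1\}\cup\{\pm2^a3^b: a,b\geq0,\ a+b>0\}$, the elements with prime radical are
the $\pm2^a$ and $\pm3^b$ with positive exponent. Each nonunit has one or two
shortest factorizations, and $6=2\cdot3=(-2)(-3)$ has two.

(2). We do not know whether finite $t$-character can be omitted from Theorem
\ref{gap}(2) and Corollary \ref{three}.
\end{rem}

\section{Examples and extensions}

Our first example shows that the bound in Theorem \ref{gap}(2) is attained for
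every $q$ and $n$. So the inequality in Corollary \ref{three} must be strict,
and the bound $N$ in Theorem \ref{main} cannot be replaced by an arbitrary
function of $\omega(xR)$.

\begin{ex}
Let $\fm$ be the maximal ideal of $V=\mathbb F_{q^2}[[X,Y]]$ and let
$R=\mathbb F_q+\fm$. This is a Noetherian local domain. Its maximal ideal
$\fm=(R:V)$ is divisorial, so all members of $\Inv_t(R)$ are principal by (I).

Let $0\neq x\in\fm$, and write $x=\varepsilon p_1^{a_1}\cdots p_n^{a_n}$ with
$\varepsilon\in V^\times$, $a_i\ge1$ and nonassociated primes $p_i$ of $V$.
From $x\fm\sub xR$ we get $\rad(xR)=\rad(xV)$. Hence the minimal primes of $xR$
are the $p_iV$, and the shortest representations of $xR$ are the products
$\prod\varepsilon_ip_i^{a_i}R$ with $\varepsilon_i\in V^\times$ and
$\varepsilon_1\cdots\varepsilon_n\in\varepsilon R^\times$. The group
$V^\times/R^\times\cong\mathbb F_{q^2}^\times/\mathbb F_q^\times$ has order
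$q+1$. Therefore
\[
\rho(xR)=(q+1)^{\omega(xR)-1}
\]
for every nonzero nonunit $x$. By (V), $R$ is not a URD.
\end{ex}

The second example shows that Corollary \ref{star} needs $\ast$ to be of finite
type, even if the shortest factorizations are unique and $\ast$-comaximal.

\begin{ex}
Let $G$ be the additive group of the polynomial ring $\mathbb Z[Z]$. Let
$B=\kappa[G]$ be its group algebra over a field $\kappa$, with monomials $X^g$.
This is a Laurent polynomial ring, hence a UFD. For $i=0,1$, declare $g>_i0$
when the first nonzero coefficient of $g$ in powers of $Z-i$ is positive. Let
$v_i$ be the valuation that takes the $>_i$-least exponent, and put
\[
R=\{f\in B: v_0(f)\geq_00,\ v_1(f)\geq_10\}.
\]
For $m\ge1$, let $V_{i,m}$ be the valuation ring of $v_i$ modulo the convex
subgroup $(Z-i)^mG$. By a \emph{block} we mean one of the two chains
$\{V_{i,m}\}_m$, or a singleton $\{B_{pB}\}$ with $p$ a prime element of $B$.
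The rings $W$ in all the blocks intersect in $R$. So $I^\ast=\bigcap_W IW$
defines a star operation, and $I^\ast W=IW$ for each $W$.

For a nonzero nonunit $x\in R$ and a block $\CC$, put
$Q_\CC=R\cap\bigcap_{W\in\CC}xW$. Then
\begin{equation}\label{block}
Q_\CC W=xW\ \text{ for }W\in\CC,\qquad Q_\CC W=W\ \text{ for }W\notin\CC .
\end{equation}
Indeed, given $\gamma_0,\gamma_1\in G$ and $m$, the Chinese remainder theorem
provides $g$ with $g\equiv\gamma_i+(Z-i)^m$ modulo $(Z-i)^{m+1}$ for $i=0,1$.
Then $g>_i\gamma_i$ and $X^gV_{i,m}=X^{\gamma_i}V_{i,m}$. For
$\CC=\{V_{i,m}\}_m$, we obtain \eqref{block} from the elements $X^g\in Q_\CC$
with $\gamma_i=v_i(x)$ and $\gamma_{1-i}=0$. For $\CC=\{B_{pB}\}$, write
$xB_{pB}=p^aB_{pB}$ and use the elements $p^aX^g\in Q_\CC$ with
$\gamma_i=-v_i(p^a)$.

By \eqref{block}, the proper $Q_\CC$ are finitely many pairwise
$\ast$-comaximal $\ast$-ideals with $\ast$-product $xR$. Each has prime
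radical, being contracted from the valuation ring $\bigcap_{W\in\CC}W$. Whether
$IW=W$ depends only on $\rad(I)$, so these radicals are pairwise incomparable.
As in (II), the factorization is shortest, and any other shortest one has the
same radicals. Its factors then satisfy \eqref{block} as well, so they equal
the $Q_\CC$.

Nevertheless $R$ is not a URD. Let $M$ be the maximal ideal spanned by the
monomials $X^g\in R$ with $g\neq0$. Any finite subset of $M$ lies in
$X^hR\sub M$, where $h=(Z(Z-1))^{2m}$ and $m$ is large. So $M$ is a $t$-ideal.
For a monomial $x\in M$, it contains both proper $Q_\CC$, and hence two minimal
primes of $xR$. Thus $\tspec(R)$ is not treed.
\end{ex}

We turn to the ring $D^{(S)}=D+XD_S[X]$, where $S$ is a multiplicative subset
of a domain $D$ with quotient field $K$. Recall that $D$ is a UMT-domain if
every nonzero prime of $D[X]$ contracting to zero is $t$-maximal. Fields count
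as UMT-domains and as URD's. We need the following results of \cite{EGZ}.

\begin{enumerate}
\item[(A)] $D[X]$ is a URD if and only if $D$ is both a URD and a UMT-domain.
Rings of fractions of URD's are URD's \cite[Theorem 3.4 and Lemma 3.6]{EGZ}.
\item[(B)] The primes of $D^{(S)}$ meeting $S$ are the ideals $\fp+XD_S[X]$
with $\fp$ a prime of $D$ meeting $S$. Such a prime is a $t$-ideal exactly when
$\fp$ is \cite[Lemma 3.7]{EGZ}.
\item[(C)] $D^{(S)}$ is pre-Krull exactly when $D$ and $D_S[X]$ are
\cite[Theorem 3.8]{EGZ}.
\end{enumerate}

In \cite[Remark 3.12]{EGZ}, the URD property is shown to descend from $D^{(S)}$
to $D$ under the assumption that $\fp D_\fp$ is a $t$-ideal for every $t$-prime
$\fp$. The next lemma lets us remove that assumption and give a criterion in
terms of $D$ and $S$ alone. Its hypothesis is suggested by the $t$-splitting
sets of \cite{AAZ}.

\begin{lemma}\label{split}
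Let $S$ be a multiplicative subset of a domain $E$ such that $E_S$ is a URD,
and let $Q$ be a $t$-prime of $E$ disjoint from $S$. Suppose that $Q$ contains
an element $d\neq0$ such that $\Min(dE)$ is finite and no member of $\Min(dE)$
disjoint from $S$ lies in a $t$-prime meeting $S$. Then the primes inside $Q$
form a chain.
\end{lemma}

\begin{proof}
Let $\fn\sub Q$ be the intersection of the members of $\Min(dE)$ disjoint from
$S$, and choose $s\in S$ lying in all the other members. No $t$-prime contains
$\fn+sE$. So $(B+sE)_t=E$ for some finitely generated $B\sub\fn$.

Let $F$ be a finitely generated ideal with $B+dE\sub F\sub Q$, and choose
$u\in F^{-1}\sm E$. Suppose that $u\in E_S$. Then a $t$-maximal ideal $M$
containing $(E:_Eu)$ meets $S$ and contains $F$. A minimal prime of $dE$ inside
$M$ must meet $S$, so $B+sE\sub M$, a contradiction. Hence $u\notin E_S$, and
$(FE_S)_v\neq E_S$. It follows that $(QE_S)_t\neq E_S$. So $QE_S$ lies in a
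$t$-prime of $E_S$, and we conclude by \eqref{EGZ} and (III).
\end{proof}

\begin{thm}
The domain $D^{(S)}$ is a URD if and only if the following three conditions hold:
\begin{itemize}
\item[(1)] $D$ is a URD;
\item[(2)] $D_S$ is a UMT-domain;
\item[(3)] no $t$-prime of $D$ meeting $S$ contains a nonzero prime disjoint
from $S$.
\end{itemize}
\end{thm}

\begin{proof}
Put $R=D^{(S)}$, so that $R_S=D_S[X]$. We use \eqref{EGZ} and (III) throughout.

Suppose that $R$ is a URD. By (A), $D_S$ is a URD and (2) holds. By (C), $D$ is
pre-Krull. Let $\fm$ be a $t$-prime of $D$ meeting $S$. By (B), the primes of
$R$ inside $\fm+XD_S[X]$ form a chain. Among them are the $\fp+XD_S[X]$ with
$\fp\sub\fm$ prime, so the primes inside $\fm$ form a chain. If such a $\fp$
were nonzero and disjoint from $S$, then $XD_S[X]$ and $\fp D_S[X]\cap R$ would
be incomparable primes inside $\fm+XD_S[X]$, as in \cite[Example 3.11]{EGZ}.
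This proves (3). Now Lemma \ref{split} applies to every $t$-prime of $D$
disjoint from $S$. So $\tspec(D)$ is treed and (1) holds.

Conversely, assume (1)--(3). By (A), $R_S$ is a URD, and by (C), $R$ is
pre-Krull. Let $Q$ be a $t$-prime of $R$. We must show that the primes inside
$Q$ form a chain.

Suppose first that $Q$ meets $S$. Then $Q=\fm+XD_S[X]$ for a $t$-prime $\fm$ of
$D$ meeting $S$. By (3) we have $(D_\fm)_S=K$, so
$R_{D\sm\fm}=D_\fm+XK[X]$. Let $P\sub Q$ be a nonzero prime. If
$P\cap D\neq(0)$, then $P$ meets $S$ by (3), and $P=\fp+XD_S[X]$ with
$\fp\sub\fm$. If $P\cap D=(0)$, then $P=fK[X]\cap R$, where $f$ is irreducible
and either $f=X$ or $f(0)=1$. In the latter case $af\in P$ for some
$a\in D\sm\fm$, contrary to $P\sub Q$. So $P=XD_S[X]$. By (1), all these primes
form a chain.

Suppose now that $Q$ is disjoint from $S$. If $Q\sub XD_S[X]$, then $Q$ has
height one. Otherwise choose $d\in Q\sm XD_S[X]$. We have just seen that
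$XD_S[X]$ is the only nonzero prime disjoint from $S$ that can lie in a
$t$-prime meeting $S$. So Lemma \ref{split} applies to $Q$ and $d$.
\end{proof}

\end{document}
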